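\documentclass[prd,eqsecnum,twocolumn]{revtex4}
\usepackage{amsmath,bm}

\newcommand{\3}[1]{\bm{#1}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\av}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title{$k_T$-factorization fails at order $\alpha_s^3$ for unpolarized
  hadron-hadron collisions in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We calculate the lowest-order violation of $k_T$-factorization in
  unpolarized QCD cross sections.  The processes are the
  hadroproduction of a nearly back-to-back pair, such as two heavy
  quarks, two jets, or a photon and a jet.  The violation is of
  leading twist and occurs at next-to-next-to-next-to-leading order.
  It changes the coefficient that relates a
  transverse-momentum-dependent density to a collinear density by
  $-(\zeta_3/\pi)\,\alpha_s^3\,\kappa\,P(z)$ for $z<1$.  Here $P$ is
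  the lowest-order splitting function and $\kappa$ is a
  process-dependent color factor, which we give for every partonic
  channel.  No choice of hard or soft factor can absorb this term.  It
  survives the known cancellation of factorization breaking in squared
  two-loop splitting amplitudes, because that cancellation leaves a
  remainder of order $\epsilon$ which multiplies a collinear pole.
  The term is needed in any third-order calculation of these processes
  that uses a cut on the transverse momentum of the pair.
\end{abstract}

\maketitle

\section{Introduction}

Transverse-momentum-dependent (TMD) parton densities are useful to the
extent that the same densities describe different reactions.  For
unpolarized partons they are the same in semi-inclusive deep-inelastic
scattering (SIDIS) and in the Drell-Yan (DY) process
\cite{CSS,Collins02,book}.  They are also widely applied
\cite{ttbar,TEEC} to
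\begin{equation}
\label{eq:process}
  H_1+H_2\to F_3+F_4+X,
\end{equation}
where $F_3$ and $F_4$ are, for example, heavy quarks, jets, hadrons,
or a photon and a jet.  The transverse momentum $q_T$ of the pair is
much smaller than the hard scale $Q$.  In this paper we determine the
order at which that application first fails in QCD, and by how much.

Let $\tilde\sigma$ be the Fourier transform of the cross section from
$\3q_T$ to $\3b$, at fixed Born kinematics.  For $1/Q\ll b\ll
1/\Lambda_{\rm QCD}$, $k_T$-factorization would give
\begin{align}
\label{eq:fact}
  \tilde\sigma_{\rm fact}
  &= \sum_{i_1,i_2} \mathcal H_{i_1i_2}\,
     \tilde f_{i_1/1}(x_1,\3b)\,\tilde f_{i_2/2}(x_2,\3b),
\nonumber\\
  \tilde f_{i/H} &= \sum_j C_{ij}\otimes f_{j/H}.
\end{align}
The $f_{j/H}$ are collinear densities, and gluon polarization indices
are implicit.  The coefficients $C_{ij}(z,\3b)$ are those of
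color-singlet production, known through order $\alpha_s^3$
\cite{N3LO}.  The factor $\mathcal H$ collects the hard, soft and
final-state functions.  We allow it to depend in any way on the
process, on $\3b$, and on the kinematics of the hard scattering.

Bomhof, Mulders and Pijlman \cite{BMP} found that the Wilson lines
generated in (\ref{eq:process}) depend on the hard scattering.
Collins and Qiu \cite{CQ} turned this into a counterexample to
factorization, for a single-spin asymmetry in an abelian model.  They
noted that an unpolarized partonic cross section could first be
affected at next-to-next-to-next-to-leading order (N$^3$LO), and they
left open whether it is.  Their counterexample was extended to the
unpolarized cross section of abelian models \cite{Collins07,VY}.
Rogers and Mulders \cite{RM} used a double-spin asymmetry in a
non-abelian model to exclude factorization even with process-dependent
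Wilson lines; see also \cite{Zhou}.

In QCD itself, the evidence at N$^3$LO has pointed the other way.
Spacelike splitting amplitudes do depend on the rest of the process
\cite{CdFR}.  But this dependence was found to cancel in the squared
amplitude, first for the two-loop poles \cite{CdFR,FSS}, then for soft
gluons and in supersymmetric Yang-Mills theory \cite{Dixon,Henn}, and
recently for all the two-loop amplitudes of QCD \cite{BFY}.

We will show that a violation nevertheless remains at this order.
With $\sigma^{(0)}$ the Born cross section,
\begin{multline}
\label{eq:main}
  \tilde\sigma-\tilde\sigma_{\rm fact}
  = \sum_{i_1,i_2,j}\sigma^{(0)}_{i_1i_2}\,
    (\Delta C_{i_1j}\otimes f_{j/1})(x_1)\,f_{i_2/2}(x_2)
\\
  + (1\leftrightarrow2) + O(\sigma^{(0)}\alpha_s^4),
\end{multline}
where, for $z<1$,
\begin{equation}
\label{eq:DC}
  \Delta C_{ij}(z)
  = -\frac{\zeta_3}{\pi}\,\alpha_s^3\,\kappa_{ij}\,P_{ij}(z).
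\end{equation}
The $P_{ij}$ are the lowest-order splitting functions, normalized so
that $P_{qq}=C_F(1+z^2)/(1-z)$.  The color factors $\kappa_{ij}$ are
given in Table~\ref{tab:kappa}.  For $q\bar q\to t\bar t$, for
instance, $\kappa_{qq}=9/16$ and $\kappa_{qg}=1/4$.  We do not
calculate terms proportional to $\delta(1-z)$, since they can be moved
into $\mathcal H$.

The calculation is short because time reversal eliminates all the
difficult three-loop graphs.  We first derive (\ref{eq:DC}) for the
operator matrix element that describes one beam.  Then we go through
the other leading momentum regions, and show that they add nothing to
(\ref{eq:main}).

\section{Construction of the correlator}
\label{sec:construction}

We use light-front coordinates, with $H_1$ moving in the plus
direction, and we work in $4-2\epsilon$ dimensions.  The setting is as
follows:
\begin{itemize}
\item The gauge group is SU($N$).  Coefficient functions are computed
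  with massless on-shell partons as targets, averaged over spin and
  color.
\item The Born process $1+2\to3+4$ has real, parity-conserving
  couplings, as in QCD and QED.  Final spins and colors are summed.
\item Partons 1 and 2 are in color representations $R_1$ and $R_2$,
  with generators $T_1^a$ and $T_2^a$, Casimirs $C_1$ and $C_2$, and
  dimensions $d_1$ and $d_2$.  The Born amplitude $M$ is an invariant
  linear map from $R_1\otimes R_2$ to the outgoing color space.
\item We write $\Omega=\sum_{\rm spins}M^\dagger M$.  This matrix
  commutes with $T_1^a+T_2^a$.  So its trace over $R_2$ is a multiple
  of the unit matrix, and we normalize it to $\tr_2\Omega=1$.
\item The field $\varphi$ that annihilates parton 1 is the good
  component of a quark field, or $F^{+j}$ for a gluon.
\end{itemize}
When all color indices are written as fundamental ones, $\Omega$ is a
sum of products of Kronecker deltas with real coefficients.  We
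express this by saying that $\Omega$ is real.  If parton 1 is a gluon
with its polarization indices left open, the Born tensor is symmetric
in them, since only one transverse vector is available.  Each of its
components is then a real, hermitian, invariant color matrix, and can
be treated in the same way as $\Omega$.

Let $n^\mu=\delta^\mu_-$.  The future- and past-pointing Wilson lines
are
\begin{align}
  W_+(x)&=\mathcal P\exp\Bigl[-ig\int_0^\infty\! d\lambda\,
          e^{-\delta\lambda}A^+(x+\lambda n)\Bigr],
\nonumber\\
  W_-(x)&=\mathcal P\exp\Bigl[-ig\int_{-\infty}^0\! d\lambda\,
          e^{\delta\lambda}A^+(x+\lambda n)\Bigr].
\end{align}
The damping is a standard rapidity regulator \cite{ESV}, and
$\delta\to0$ at the end.  We use Feynman gauge, where links at
infinity do not contribute.

We take from \cite{BMP} the result of summing the attachments of
gluons collinear to $H_1$ to the rest of a graph.  Every outgoing hard
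parton acquires a factor $W_+$, and the other incoming parton acquires
a factor $W_-$, each in its own representation.  The hard vertex thus
becomes
\begin{equation}
\label{eq:O}
  O = W_+^{\rm out}\,M\,[\varphi\otimes W_-]
    = M\,[W_+\varphi\otimes U],
\end{equation}
where $U=W_+W_-$ is an infinite line.  The second form follows from
the invariance of $M$.  The same operator appears in the effective
theory of \cite{BHNS1,BHNS2}.

The beam is described by the correlator
\begin{equation}
\label{eq:Phi}
  \Phi_\Omega(z,\3b)=\av{\,\tr_2 O^\dagger(\xi)\,O(0)\,},
  \quad \xi=(0,\xi^-,\3b).
\end{equation}
The double brackets mean the expectation value in a target of momentum
$p$, integrated over $\xi^-$ with weight $e^{-izp^+\xi^-}$, and with
the usual normalization of a parton density.

All the fields in (\ref{eq:Phi}) lie in the plane $x^+=0$.  We use two
standard properties of such correlators \cite{Jaffe,book}.  The
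components $A^+_a$ commute with each other and with $\varphi$, and for
$z>0$ the operator product may be replaced by a time-ordered product.

\section{Review of SIDIS and DY}

SIDIS is the case of (\ref{eq:O}) in which parton 2 is colorless, so
that $O=M\,W_+\varphi$.  We call its correlator $\Phi_+$.  DY is the
case in which the final state is colorless, so that
$O=M[W_-^{-1}\varphi\otimes1]$.  We recall two facts about these
correlators, in a form that carries over to (\ref{eq:process}).

\subsection{Time reversal}

The two unpolarized correlators are equal by $PT$ invariance
\cite{Collins02}.  The argument applies to any real $\Omega$, as
follows.

The antiunitary operator $PT$ takes each field at $x$ to the same
field at $-x$, up to a spin rotation, and leaves fundamental color
indices unchanged.  It therefore makes the replacements
\begin{equation}
\label{eq:reverse}
  W_+\to W_-^{-1},\qquad W_-\to W_+^{-1}.
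\end{equation}
It also conjugates the numerical coefficients in $\Omega$, which are
real.  Let $\tilde O$ be $O$ with the replacements (\ref{eq:reverse}).
The averaged target state is invariant, so $O^\dagger(\xi)O(0)$ has
the same expectation value as $[\tilde O^\dagger(-\xi)\tilde
O(0)]^\dagger$.  A translation by $\xi$ then gives
\begin{equation}
\label{eq:PT}
  \Phi_\Omega=\av{\,\tr_2\tilde O^\dagger(\xi)\,\tilde O(0)\,}.
\end{equation}
This holds at all orders, with the regulators in place.

\subsection{Lowest order in transverse position space}

At order $\alpha_s$ a target parton $j$ splits into the active parton
$i$ and a spectator $s$.  The light-front wave function is
proportional to $\3k/\3k^2$, or to $\3y/\3y^2$ in position space,
where $\3y$ is the position of the spectator relative to the active
parton.  Its color part is an invariant map $S$ from the target's
representation to $R_1\otimes R_s$.  We normalize it by $\tr_s
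SS^\dagger=1$.

The active parton is annihilated at transverse position $0$ and
created again at $\3b$.  Hence, for $z<1$,
\begin{equation}
\label{eq:LO}
  \Phi_+=\frac{\alpha_s}{2\pi}P_{ij}(z)\int d\nu,
  \quad
  d\nu=\frac{d^2\3y}{\pi}\,
       \frac{\3y\cdot(\3y-\3b)}{\3y^2\,(\3y-\3b)^2}.
\end{equation}
This is the Fourier transform of the familiar density
$\alpha_sP_{ij}/(2\pi^2\3k^2)$.  The logarithmic divergence at large
$\3y$ is the collinear divergence.  For $\epsilon\neq0$ the wave
function is proportional to $\3y/(\3y^2)^{1-\epsilon}$.  For linearly
polarized gluons the scalar product is replaced by the traceless
symmetric product.  In all these cases $d\nu$ is invariant under
\begin{equation}
\label{eq:reflect}
  \3y\to\3b-\3y .
\end{equation}

\section{Correlator for hadroproduction}

We now compute $\Delta\Phi=\Phi_\Omega-\Phi_+$ through order
$\alpha_s^3$.

\subsection{Reduction to one operator}

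Define $\theta^a$ and $\chi$, as power series in $g$, by
\begin{equation}
  U=e^{i\theta^aT^a},\qquad \chi=U^{-1/2}\,W_+\varphi .
\end{equation}
The field $\chi$ lies halfway between those of SIDIS and DY, since
$W_+\varphi=U^{1/2}\chi$ and $W_-^{-1}\varphi=U^{-1/2}\chi$.  The
replacements (\ref{eq:reverse}) take $U$ to $U^{-1}$.  Therefore
\begin{equation}
\label{eq:OK}
  O=M e^{i\theta\cdot K}\chi,\qquad
  \tilde O=M e^{-i\theta\cdot K}\chi,
\end{equation}
with $K^a=\frac12T_1^a+T_2^a$.  (The matrix $2K$ is the non-abelian
form of the charge $g_1+2g_2$ found in \cite{CQ}.)  By averaging
(\ref{eq:Phi}) and (\ref{eq:PT}), we may drop all terms that are odd
in the explicit factors of $\theta$, both in $\Phi_\Omega$ and in
$\Phi_+$.

Let $\theta=\theta(0)$, $\theta'=\theta(\xi)$ and
$\Theta=\theta-\theta'$.  Write $K=\frac12(T_1+T_2)+\frac12T_2$.  The
first part commutes with $\Omega$, and the second can be moved
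cyclically under $\tr_2$.  This gives
\begin{equation}
  \tr_2\bigl[e^{-i\theta'\cdot K}\,\Omega\,e^{i\theta\cdot K}\bigr]
  =\tr_2[\Omega V]\,G,
\end{equation}
where
\begin{align}
  V&=e^{-i\theta'\cdot T_2/2}\,e^{i\theta\cdot T_2}\,
     e^{-i\theta'\cdot T_2/2}
\nonumber\\
   &=1+i\Theta\cdot T_2-\tfrac12(\Theta\cdot T_2)^2+O(\theta^3),
\\
  G&=e^{-i\theta'\cdot T_1/2}\,e^{i\theta\cdot T_1/2}
    =1+\tfrac i2\Theta\cdot T_1+O(\theta^2).
\end{align}
For SIDIS $V=1$.  Thus we have the exact relation
\begin{equation}
\label{eq:exact}
  \Delta\Phi=\av{\,\chi^\dagger(\xi)\,\tr_2[\Omega(V-1)]\,G\,\chi(0)\,}.
\end{equation}
With the odd terms dropped, it becomes
\begin{align}
\label{eq:quad}
  \Delta\Phi&=-\tfrac12
     \av{\,\chi^\dagger(\xi)\,h^{ab}\,\Theta^a\Theta^b\,\chi(0)\,}
     +O(\theta^4),
\nonumber\\
  h^{ab}&=\tr_2\bigl[\Omega\,T_2^a\,(T_1+T_2)^b\bigr].
\end{align}

\subsection{Which graphs contribute}

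Consider an uncut graph for the time-ordered form of a term with
$N_\theta$ explicit factors of $\theta$ or $\theta'$.  Treat $\chi$,
$\chi^\dagger$ and each of these factors as a separate vertex.  A
vertex with $m$ legs then carries $g^m$ if it is a $\theta$, $g^{m-1}$
if it is $\chi$ or $\chi^\dagger$, and $g^{m-2}$ if it is an ordinary
QCD vertex.

For $0<z<1$ the graph must be connected, for three reasons.  First, a
component with only $\theta$ vertices and no external parton is a
vacuum expectation value of fields $A^+$ at $x^+=0$.  It vanishes,
because there is nothing to carry the plus indices.  Second, a vacuum
component that contains $\chi$ vanishes for $z>0$.  Third, a $\theta$
vertex transfers no plus momentum, so the two external partons can be
in different components only if $z=1$.

In a connected graph with two external lines and $L$ loops, the sum of
$m-2$ over the vertices is $2L$.  The order of the graph is therefore
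\begin{equation}
\label{eq:count}
  \alpha_s^{\,1+L+N_\theta}.
\end{equation}
It follows that $\Delta\Phi$ starts at order $\alpha_s^3$ for $z<1$.
At that order only the tree graphs of the term displayed in
(\ref{eq:quad}) contribute.  The term linear in $\Theta$ would have
required loop corrections and double emission, but it has been removed
by (\ref{eq:PT}).

\subsection{Evaluation}

The product $\Theta^a\Theta^b$ is symmetric.  So we can obtain it from
the second-order term of $e^{iJ\cdot\Theta}$, with $J^a$ a numerical
vector.  This exponential is a source for two opposite light-like
charges, at transverse positions $0$ and $\3b$.  The tree graphs
describe propagation in the classical field of the source.

The source points in a single color direction, so its field is that of
an abelian theory.  The field has only a minus component.  It is an
even function of $x^+$, and it shrinks to a shock wave at $x^+=0$ as
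$\delta\to0$.  A parton of color $T$ that crosses the shock at $\3y$
keeps its position, helicity and plus momentum \cite{BKS}.  It
acquires the phase $\exp[i\Delta\omega(\3y)\,J\cdot T]$, where
\begin{align}
\label{eq:omega}
  \Delta\omega(\3y)&=\omega(\3y)-\omega(\3y-\3b),
\nonumber\\
  \omega(\3y)&=-g^2\mu^{2\epsilon}\!\int\!
      \frac{d^{2-2\epsilon}\3l}{(2\pi)^{2-2\epsilon}}
      \frac{e^{i\3l\cdot\3y}}{\3l^2}
\nonumber\\
    &=-\alpha_s\,\Gamma(-\epsilon)\,(\pi\mu^2\3y^2)^\epsilon .
\end{align}

For the partons moving in this field we may use the gauge $A^+=0$.
That removes the Wilson lines in $\chi$ and the nonlinear terms in
$\theta$.  Lines with positive plus momentum propagate only forward in
$x^+$, so just one time ordering survives.  The target splits at
$x^+<0$ and recombines at $x^+>0$, and the spectator crosses the whole
shock.  The active parton crosses half of it at position $0$ before
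being annihilated, and the other half at $\3b$ after being created.
These two phases are opposite, because
$\Delta\omega(0)=-\Delta\omega(\3b)$.

With $\eta=\frac12\Delta\omega(\3b)$, we obtain for any matrix $h$ on
$R_1$
\begin{multline}
\label{eq:shock}
  \av{\,\chi^\dagger h\,e^{iJ\cdot\Theta}\chi\,}_{\rm tree}
  =\frac{\alpha_s}{2\pi}P_{ij}(z)\int d\nu
\\
  \times\frac1{d_1}\Tr\bigl[
     e^{i\eta J\cdot T_1}\,h\,e^{-i\eta J\cdot T_1}\,
     e^{i\Delta\omega(\3y)J\cdot T_s}\,SS^\dagger\bigr].
\end{multline}
Expand this to second order in $J$.  In the terms without
$\Delta\omega(\3y)$, $\eta$ cancels, because $\tr_sSS^\dagger=1$.  The
terms linear in $\Delta\omega(\3y)$ integrate to zero, because
$\Delta\omega$ is odd under (\ref{eq:reflect}).  Both statements hold
at $\epsilon\ne0$.  So there is no term of first order in $J$, and at
second order
\begin{multline}
\label{eq:second}
  \av{\,\chi^\dagger h\,\Theta^a\Theta^b\chi\,}_{\rm tree}
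\\
  =\frac{\alpha_s}{2\pi}P_{ij}(z)\,
   \frac{\tr_1(h\rho^{ab}_{ij})}{d_1}\int d\nu\,(\Delta\omega)^2 .
\end{multline}
Here
\begin{equation}
  \rho^{ab}_{ij}=\tr_s\bigl[T_s^{(a}T_s^{b)}SS^\dagger\bigr],
  \quad T^{(a}T^{b)}=\tfrac12\{T^a,T^b\}.
\end{equation}
The graphs at $z=1$ could contribute one order earlier.  But at that
order they have no spectator, and $\eta$ again cancels in the trace.
Thus $\Delta\Phi$ vanishes through order $\alpha_s^2$ for all $z$.

The integral in (\ref{eq:second}) converges absolutely at
$\epsilon=0$, where
\begin{equation}
  \Delta\omega=\alpha_s u,\qquad u=\ln\frac{\3y^2}{(\3y-\3b)^2}.
\end{equation}
To evaluate it, regard $y$ and $b$ as complex numbers, and set
$w=y/(y-b)=e^{u/2+i\phi}$.  Then
\begin{equation}
  d\nu=du\,\frac{d\phi}{2\pi}\,\frac{{\rm Re}\,w}{|1-w|^2}.
\end{equation}
The integral over $\phi$ gives $1/(e^{|u|}-1)$, and hence
\begin{equation}
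\label{eq:zeta}
  \int d\nu\,u^2=\int_{-\infty}^\infty\frac{u^2\,du}{e^{|u|}-1}
  =4\zeta_3 .
\end{equation}
For linearly polarized gluons, ${\rm Re}\,w/|1-w|^2$ is replaced by a
constant times $w/(1-w)^2$.  Its integral over $\phi$ is zero for
$|w|\ne1$, so that density is not corrected.

Equations (\ref{eq:quad}), (\ref{eq:second}) and (\ref{eq:zeta}) give
$\Delta\Phi=-(\zeta_3/\pi)\alpha_s^3\kappa_{ij}P_{ij}$, with
\begin{equation}
\label{eq:kappa}
  \kappa_{ij}=\frac{\Tr[\Omega\,\hat\kappa_{ij}]}{\Tr\Omega},
  \qquad
  \hat\kappa_{ij}=T_2^a\,(T_1+T_2)^b\,\rho_{ij}^{ab}.
\end{equation}
This is finite, and it is the first nonzero term of $\Delta\Phi$.  It
is therefore unaffected by renormalization and by the subtraction of
collinear poles.  So it is also the change in the matching
coefficient, Eq.\ (\ref{eq:DC}).

\subsection{Color factors}

Let $(F^a)_{ee'}=-if^{aee'}$, $(D^a)_{ee'}=d^{aee'}$, and
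$(E^{ab})_{ee'}=\frac12(\delta^{ae}\delta^{be'}+\delta^{be}\delta^{ae'})$.
For an active quark, the Fierz identity gives
\begin{align}
  \rho_{qq}^{ab}&=\frac{t^et^{e'}(F^{(a}F^{b)})_{e'e}}{C_F}
     =\frac{\frac N2\delta^{ab}+N^2\,t^{(a}t^{b)}}{N^2-1},
\nonumber\\
  \rho_{qg}^{ab}&=\frac{t^e\,t^{(a}t^{b)}\,t^e}{C_F}
     =\frac{\frac N2\delta^{ab}-t^{(a}t^{b)}}{N^2-1}.
\end{align}
Put $\tau=T_1\cdot T_2$.  We have
$t^{(a}t^{b)}T_2^aT_2^b=\tau^2+N\tau/4$ and
$t^bt^{(a}t^{b)}=(C_F-N/4)t^a$.  Therefore
\begin{align}
\label{eq:kq}
  \hat\kappa_{qq}&=\frac{\frac N2(C_2+\tau)+N^2\tau(\tau+C_F)}{N^2-1},
\nonumber\\
  \hat\kappa_{qg}&=\frac{\frac N2(C_2+\tau)-\tau(\tau+C_F)}{N^2-1}.
\end{align}

For an active gluon, $(\rho^{ab})_{ee'}$ equals
$2\tr(t^et^{e'}t^{(a}t^{b)})$ for a quark parent, its complex
conjugate for an antiquark, and $\tr(F^eF^{e'}F^{(a}F^{b)})/N$ for a
gluon.  These traces are
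\begin{align}
  \rho^{ab}_{gq,\,g\bar q}
     &=\frac{\delta^{ab}}{2N}+\frac14d^{abc}(D^c\mp F^c),
\nonumber\\
  \rho^{ab}_{gg}&=\frac{\delta^{ab}+E^{ab}}{N}+\frac14d^{abc}D^c .
\end{align}
We use $d^{abc}F^bF^c=\frac N2D^a$,
$d^{abc}F^bD^c=\frac{N^2-4}{2N}F^a$ and $F^bE^{ab}=-\frac12F^a$.  With
$\mathcal D_2^c=d^{abc}T_2^aT_2^b$, the result is
\begin{align}
\label{eq:kg}
  \hat\kappa_{gq,\,g\bar q}
    &=\frac{C_2}{2N}
     +\frac14(D_1\mp F_1)\cdot\Bigl(\mathcal D_2\mp\frac N2T_2\Bigr),
\nonumber\\
  \hat\kappa_{gg}
    &=\frac{C_2+E_1^{ab}T_2^aT_2^b}{N}
     +\frac14D_1\cdot\mathcal D_2+\frac N8\tau .
\end{align}

Now set $N=3$, and let the incoming pair be in the representation $r$,
so that $\tau=(C_r-C_1-C_2)/2$.  The other ingredients of
(\ref{eq:kg}) are these:
\begin{itemize}
\item If parton 2 is a quark, then $\mathcal D_2=\frac56T_2$ and
  $E_1^{ab}T_2^aT_2^b=\frac16+\frac12D_1\cdot T_2$.  The values of
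  $D_1\cdot T_2$ are $\frac56,-\frac56,\frac16$ for $r=3,\bar6,15$.
\item If parton 2 is a gluon, then $\mathcal D_2=\frac32D_2$ and
  $E_1^{ab}T_2^aT_2^b=3\delta_{r,8_a}+\tau/2$.  The values of
  $D_1\cdot D_2$ are $\frac53,-\frac12,\frac56,-\frac23,\frac13$ for
  $r=1,8_s,8_a,10\;(\overline{10}),27$.  The combination $F_1\cdot
  D_2+D_1\cdot F_2$ is proportional to the cubic Casimir.  It is $2$
  for $10$, $-2$ for $\overline{10}$, and zero otherwise.
\end{itemize}
All the operators $\hat\kappa$ are thus diagonal in $r$.  Their
eigenvalues are listed in Table~\ref{tab:kappa}.  For a given process
they are to be weighted by the fraction of the Born cross section in
each representation.

\begin{table}
\caption{Eigenvalues of $\hat\kappa_{ij}$ for SU(3).  Parton 1, of
  type $i$, comes from a parent $j$, and forms the representation $r$
  with parton 2.  The remaining cases follow by charge conjugation.}
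\label{tab:kappa}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 parton 1 & parton 2 & $r$ & $j=q$ & $j=\bar q$ & $j=g$ \\
\hline
 $q$ & $\bar q$ & $1$      & $0$     &        & $0$      \\
     &          & $8$      & $9/16$  &        & $1/4$    \\
 $q$ & $q$      & $\bar3$  & $-3/8$  &        & $13/72$  \\
     &          & $6$      & $15/16$ &        & $35/144$ \\
 $q$ & $g$      & $3$      & $9/16$  &        & $1/4$    \\
     &          & $\bar6$  & $0$     &        & $25/48$  \\
     &          & $15$     & $27/16$ &        & $13/24$  \\
\hline
 $g$ & $q$      & $3$      & $-1/6$  & $-1/6$  & $1/4$   \\
     &          & $\bar6$  & $5/18$  & $-5/9$  & $0$     \\
     &          & $15$     & $5/18$  & $11/18$ & $3/4$   \\
 $g$ & $g$      & $1$      & $0$     & $0$     & $0$     \\
     &          & $8_s$    & $-1/4$  & $-1/4$  & $0$     \\
     &          & $8_a$    & $1/4$   & $1/4$   & $3/2$   \\
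     &          & $10$     & $-1/2$  & $1$     & $3/4$   \\
     &          & $\overline{10}$ & $1$ & $-1/2$ & $3/4$ \\
     &          & $27$     & $1$     & $1$     & $5/3$   \\
\end{tabular}
\end{ruledtabular}
\end{table}

The processes $q\bar q\to t\bar t$ and $q\bar q\to\gamma g$ are purely
octet, and $qg\to\gamma q$ is purely triplet.  The closest QCD analog
of the model of \cite{CQ} is $qq'\to qq'$.  Its weights are $2/3$ for
$\bar3$ and $1/3$ for $6$, which gives $\kappa_{qq}=1/16$ and
$\kappa_{qg}=29/144$.

The singlet entries vanish, as factorization for DY and Higgs
production requires.  Also, (\ref{eq:kappa}) gives $\kappa=C_sC_2/8$
for $\Omega\propto1$, and in each block of the table this is the
average of the entries weighted by $\dim r$.

\section{Cross section for hadroproduction}
\label{sec:xsec}

To pass from the correlator to the cross section, we must exclude a
cancellation by other momentum regions.  We use the standard list of
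leading regions, in which each momentum is hard, collinear, soft, or
in the Glauber region \cite{CSS88,book,RS}.

The usual approximations and Ward identities turn these regions into
terms of (\ref{eq:fact}), with two exceptions.  One is the line $U$ in
a beam correlator.  The other is a gluon trapped in the Glauber
region, which joins a spectator to a soft gluon or to a spectator of
the other beam.  These are also the two sources of factorization
breaking found in the complete analyses of two-loop splitting
amplitudes \cite{BHNS2,Chen,Barcaro}.  We will call either of them a
Glauber exchange.  Final-state collinear factors are insensitive to
the directions of their Wilson lines \cite{CM,BHNS2}.

Consider the partonic cross section with $z_1<1$; the case $z_2<1$ is
the same.  At N$^3$LO there are three real or virtual momenta beyond
the Born graph, and one of them belongs to a spectator of beam 1.  If
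all three belong to the correlator of beam 1, we get
$\sigma^{(0)}\Delta\Phi$.  Any other nonfactorizing contribution has
the spectator, exactly one Glauber exchange, and one momentum outside
that correlator.  There are four possibilities for this last momentum.

\emph{A hard loop.}  This replaces $\Omega$ by its one-loop
correction, which is invariant but need not be real.  So we cannot use
(\ref{eq:PT}).  But now only the term of (\ref{eq:exact}) linear in
$\Theta$ is needed, and only at tree level.  We found from
(\ref{eq:shock}) that it vanishes for any matrix $h$ and any
$\epsilon$.

\emph{A real parton.}  Then a one-loop amplitude interferes with a
tree amplitude.  Such one-loop amplitudes are known to break
factorization \cite{CDR,restoration}.  Seen by the other partons, the
field of the spectator is a shock wave in the plane $x^-=0$, which
contains the hard collision.  In the gauge $A^-=0$, lines moving in
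the plus direction radiate no soft gluons, and partons 3 and 4 exist
only at $x^->0$.  Hence an extra parton that crosses the shock must
have been emitted by parton 2.

Let $\3k$ be the transverse momentum of the spectator, and let $\3k'$
and $T'$ be the transverse momentum and color of the extra parton.
After the two longitudinal integrals, the effect of the exchange is to
replace the product of wave functions $k^jk'^{j'}/(\3k^2\3k'^2)$ by
\begin{equation}
\label{eq:RRV}
  -ig^2\mu^{2\epsilon}\,T_s\cdot T'\!\int\!
  \frac{d^{2-2\epsilon}\3l}{(2\pi)^{2-2\epsilon}}
  \frac{(k-l)^j\,(k'+l)^{j'}}{\3l^2\,(\3k-\3l)^2\,(\3k'+\3l)^2}.
\end{equation}
If the gluon ends on $U$ instead, only one wave function is shifted.
In both cases the integral is real.  The sums over spin and color are
real too, since they involve no $\gamma_5$ and no complex coupling.
The interference is therefore imaginary, and it cancels against its
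complex conjugate.  This happens for every $\epsilon$, and before the
phase-space integration.

\emph{A soft loop.}  It is scaleless unless the soft gluon crosses the
shock.  In that case the gluon is emitted by parton 2 and absorbed by
an outgoing parton $m=3$ or $4$.  The Born tensor is symmetric in the
polarization indices, so the interference is a sum of color factors of
the form
\begin{equation}
\label{eq:tripole}
  if^{abc}\sum_{\rm spins}
  \Tr\bigl[M^\dagger\,T_m^c\,M\,X^a\,T_2^b\bigr],
\end{equation}
where $X^a=\tr_s(T_s^aSS^\dagger)$ acts on parton 1.  The three
matrices are hermitian and act on different partons, so
(\ref{eq:tripole}) is imaginary.  But it is also a real color factor
contracted with a real Born matrix.  So it is zero, whatever the value
of the loop integral.  This is the argument of \cite{FSS}.

\emph{A loop collinear to parton 2, 3 or 4.}  Such a loop lies
entirely on one side of the shock, and it is scaleless.

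The overlaps between regions are limits of these cases, and they
vanish with them.  Below N$^3$LO none of the four cases arises, and
$\Delta\Phi$ is zero.  This establishes (\ref{eq:main}).

It remains to see that $\mathcal H$ cannot absorb the result.  Take
$t\bar t$ production in the partonic channel $g\bar q$, and consider
the coefficient of $\delta(1-z_2)$.  Since $C_{qg}$ starts at order
$\alpha_s$, the N$^3$LO term of (\ref{eq:fact}) involves $\mathcal
H_{q\bar q}$ only through relative order $\alpha_s^2$.  To that order
$\mathcal H_{q\bar q}$ is already fixed by the
$\delta(1-z_1)\delta(1-z_2)$ term of the $q\bar q$ channel.  The
prediction of (\ref{eq:fact}) is then unique, and the true coefficient
differs from it by
\begin{equation}
  -\sigma^{(0)}_{q\bar q}\,\frac{\zeta_3}{8\pi}\,\alpha_s^3\,
  \bigl[z_1^2+(1-z_1)^2\bigr].
\end{equation}
Redefining the parton densities to remove this term would introduce an
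opposite one in DY.  Hence $k_T$-factorization fails.

\section{Comparison with other calculations}

\subsection{Splitting amplitudes}
\label{sec:split}

To see how (\ref{eq:DC}) is compatible with the cancellation found in
\cite{BFY}, we transform (\ref{eq:second}) to momentum space at
$\epsilon\ne0$.  Multiplying the wave function
$\3y/(\3y^2)^{1-\epsilon}$ by $\omega(\3y)^n$ multiplies its Fourier
transform by $\lambda^nc_n$, where
\begin{align}
  \lambda&=-\alpha_s\,\Gamma(-\epsilon)
           \Bigl(\frac{4\pi\mu^2}{\3k^2}\Bigr)^{\!\epsilon},
\nonumber\\
  c_n&=\frac{\Gamma(1+n\epsilon)\,\Gamma(1-\epsilon)}
            {\Gamma\bigl(1-(n+1)\epsilon\bigr)} .
\end{align}
The one-loop factor $i\lambda c_1\,T_s\cdot T_2$ agrees with Eq.\
(2.30) of \cite{BHNS2}, where incoming color has the opposite sign.
On expanding $-\frac12(\Delta\omega)^2$, we find that the lowest-order
density is corrected by the relative amount
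$\kappa\lambda^2(c_1^2-c_2)$.  Now
\begin{multline}
  \ln c_n=-2n\gamma_E\epsilon-n\zeta_2\epsilon^2
\\
  -\tfrac13(2n^3+3n^2+3n)\zeta_3\epsilon^3+O(\epsilon^4).
\end{multline}
The first two terms are linear in $n$, so they cancel in $c_1^2/c_2$.
This leaves
\begin{equation}
\label{eq:Oeps}
  \kappa\lambda^2(c_1^2-c_2)
  =6\zeta_3\,\kappa\,\alpha_s^2\,\epsilon\,
   \Bigl(\frac{\mu^2}{\3k^2}\Bigr)^{\!2\epsilon}[1+O(\epsilon)].
\end{equation}

At fixed $\3k\neq0$ the correction vanishes as $\epsilon\to0$.  This
agrees with \cite{BFY}, where the two-loop amplitudes are expanded
through order $\epsilon^0$.  But (\ref{eq:Oeps}) multiplies
$d\3k^2/(\3k^2)^{1+\epsilon}$, and the integral from $\3k=0$ gives a
factor $-1/(3\epsilon)$.  The product is $-2\zeta_3\kappa\alpha_s^2$
times $\alpha_sP_{ij}/(2\pi)$, which reproduces (\ref{eq:DC}) without
the use of (\ref{eq:zeta}).  With massless partons, the violation is
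thus proportional to $\delta^{(2)}(\3q_T)$.

\subsection{Models with masses}

The result is not an artifact of dimensional regularization.  Suppose
that the partons and the exchanged gluon have masses.  Then the wave
function $\3y/\3y^2$ is multiplied by $m|\3y|K_1(m|\3y|)$, and
$\ln\3y^2$ in the phase is replaced by $-2K_0(m_g|\3y|)$.

Since $0<xK_1(x)\le1$ and $dK_0(x)/d\ln x=-xK_1(x)$, neither change
increases the magnitude of the integrand of (\ref{eq:zeta}).  After
rescaling $\3y$ by $b$, dominated convergence shows that the integral
tends to $4\zeta_3$ as $b\to0$, for any $m$ and $m_g$.  It is
controlled by $|\3y|\sim b$, so it is a true short-distance
coefficient.

At $b=0$ exactly, the phase difference vanishes, and so does the
integral.  The limit $b\to0$ is therefore discontinuous.  This does
not happen in the scalar model of \cite{Collins07}, where the
violation integrates to zero over $k_T$.  The wave function there is
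$K_0(m|\3y|)$, which lacks the $1/|\3y|$ singularity of QCD.

\subsection{Small $z$}

There is a separate check of the normalization and of the color
algebra.  Let parton 1 be a gluon, and let $M\propto T_2^a$.  This
corresponds to $r=3$ or $r=8_a$.  At small $z$ the correlator then
reduces to a multiple of $-\nabla_b^2\langle\tr_2
U(0)U^\dagger(\3b)\rangle$ \cite{DMXY}.

Let $I_R$ be the index of a representation, and $d_R^{abcd}$ the
symmetrized trace of four generators.  The eikonal exchange of two
gluons with the target $j$, and the fully symmetric part of the
exchange of four, give
\begin{equation}
  \nabla_b^2\int d^2\3y\,
  \Bigl[\frac{\alpha_s^2u^2}{2}I_2C_j
       -\frac{\alpha_s^4u^4}{24}\frac{d_2^{abcd}d_j^{abcd}}{d_j}\Bigr].
\end{equation}
With the variable $w$ one finds $\int d^2\3y\,u^4=48\pi\zeta_3b^2$.
Also $\int d^2\3y\,u^2\simeq2\pi b^2\ell$, where $\ell\simeq\int d\nu$
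is the collinear logarithm.  Comparison with (\ref{eq:LO}) and
(\ref{eq:DC}) shows that $\kappa_{gj}$ should contain the term
$d_2^{abcd}d_j^{abcd}/(8I_2I_j)$.

This term equals $5/24$ for two triplets, $5/8$ for a triplet and an
octet, and $15/8$ for two octets.  The corresponding entries of
Table~\ref{tab:kappa} are $-1/6$, $1/4$ and $3/2$.  They differ from
these numbers by the same constant $-3/8$, which does not involve the
quartic invariants and is not tested by this argument.

\section{Discussion}

Several ingredients of this paper come from earlier work.  The
correlators are those of \cite{BMP}, and the time-reversal argument
extends that of \cite{Collins02}.  The abelian form of $h^{ab}$ is the
factor $g_2(g_1+g_2)$ of \cite{Collins07}.  That the link dependence
of unpolarized densities is carried by operators with two
zero-momentum gluons was shown in an analysis of transverse moments
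\cite{BBM}.  The expansion in the logarithm of an infinite Wilson
line, with even and odd powers separated, is borrowed from the theory
of the Regge limit \cite{CaronHuot}.  Double Glauber exchange in
splitting amplitudes was studied in \cite{SYZ}, and the two-loop
amplitudes are now known to all orders in $\epsilon$ \cite{BHNS2}.
Their square should reproduce (\ref{eq:Oeps}); we have made that
comparison only for the one-loop factor.

The mechanism also has a precedent in QED.  If $u^2$ in
(\ref{eq:zeta}) is replaced by $1-\cos au$, the integral becomes
$2a^2\sum_{n\ge1}1/[n(n^2+a^2)]$.  This is twice the Coulomb
correction of Davies, Bethe and Maximon \cite{DBM}.  Lee and Milstein
\cite{LM} explained how that correction is lost when the Coulomb
amplitude is treated as a pure phase times the Born amplitude before
integrating.  Its relation to the gauge link of a photon density was
noted in \cite{Sun}.

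What is new, as far as we know, is that such a term survives in an
unpolarized QCD cross section, together with its value.  The
counterexample of \cite{CQ} needed a model and a polarized beam.
Equation (\ref{eq:main}) needs neither, and it involves only the
ordinary collinear densities.  It occurs at the order anticipated in
\cite{CQ}, although for $z<1$ it is a finite term rather than an
uncanceled divergence.  For the same reason it does not conflict with
collinear factorization.

The most direct application is to calculations that use
(\ref{eq:fact}) below a small cut on $q_T$ and a fixed-order
calculation above it \cite{CG}.  At N$^3$LO, with a colored final
state, the coefficients of \cite{N3LO} must be supplemented by
(\ref{eq:DC}).  The extra term is independent of the cut.  So its
omission would not be revealed by the usual test of varying the cut.
It is small at collider scales, being equivalent to a shift of $\ln
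b^2$ by $2\zeta_3\kappa\alpha_s^2$ in the one-loop coefficient.  We
have not estimated its effect on any measured distribution.

A second consequence concerns evolution.  For an ordinary TMD density,
the coefficient of $1/(1-z)$ in $C_{ii}$ as $z\to1$ is the
Collins-Soper kernel \cite{ESV,N3LO}.  By (\ref{eq:DC}), that
coefficient is changed by
\begin{equation}
  -\frac{2\zeta_3}{\pi}\,\alpha_s^3\,C_1\kappa_{ii}.
\end{equation}
Table~\ref{tab:kappa} shows that this is the same for the two beams,
even when one parton is a quark and the other a gluon.  For
photon-plus-jet production it is $-3\zeta_3\alpha_s^3/(2\pi)$ in every
channel.  The three-loop kernel enters resummation at
next-to-next-to-next-to-leading logarithmic accuracy, where it has
been taken to be universal \cite{TEEC}.  To find the net change in the
coefficient of $\ln(Qb)$ one also needs the terms at $z_1=z_2=1$,
including the three-loop soft factor.  We have not calculated them.

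Finally, at this order the violation in (\ref{eq:main}) is a sum of
one term for each beam.  It can therefore still be described by
process-dependent densities, and a calculation that includes
(\ref{eq:DC}) remains predictive.  The stronger breakdown found in
\cite{RM} involves spectators in both beams.  By the argument of Sec.\
\ref{sec:xsec} it cannot appear in these unpolarized partonic cross
sections before order $\alpha_s^4$.

\end{document}
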